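\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PV}{\mathbb{P}V}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\dZ}{\dot{\boldsymbol{Z}}}
\newcommand{\dotq}{\dot{\boldsymbol{q}}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{rmk}{Remark}
\newtheorem*{thmN}{Theorem}

\title{Outer contact billiards and the tangency condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Chavez-Caliz and Jackman showed that outer contact billiards preserve the contact
structure of projective space, and that this property characterizes their reflection rule.
We obtain both statements from one equation: the tangency of the line of reflection to the
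table, written in the basis given by a point and its image. The proof does not
differentiate the polar surface or vary the table. As a result, uniqueness holds for each
table separately, and at each point.
\end{abstract}

\tableofcontents

\section{Introduction}

Outer billiards go back to B.~Neumann \cite{Neu}, and became widely known through
J.~Moser's work on stability \cite{Mos}. A point outside a plane oval is moved along a
tangent line, so that the tangency point bisects the step. S.~Tabachnikov \cite{Tab}
carried the construction to hypersurfaces of a symplectic vector space $(V,\omega)$, where
it yields symplectic maps. Tables of higher codimension are treated in \cite{FT} and
\cite{ACT}.

In \cite{CJ}, A.~Chavez-Caliz and C.~Jackman defined an odd dimensional version, in the
contact manifold $\PV$. Each point $q$ of a hypersurface comes with a second point $q'$,
the pole of its tangent hyperplane, and the billiard exchanges the points $Z,Z'$ of the line
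$q\wedge q'$ that are harmonic conjugates with respect to $q,q'$. This note concerns the
question: {\em why does the contact structure single out harmonic conjugation?}\\

We give a simpler proof of the main theorem of \cite{CJ} (Theorem 5.1 and Corollary 5.1
there), in the following slightly stronger form (precise statements are in
\S\ref{sec:main}).

\begin{thmN}
Over every table, the outer contact billiard map is a local contactomorphism, and no other
non-trivial reflection along the characteristic lines of that table is one.
\end{thmN}

The proof in \cite{CJ}, the only earlier one we know, is already short. It writes
$\bZ=\bq+\bq'$ and $\bZ'=\bq-\bq'$, follows the motion of both $q$ and $q'$, and expands
the contact form at $Z$ and at $Z'$. Uniqueness takes a second argument. A further
expansion, for $\bZ'=\bq+\beta\bq'$, leaves the error term
$(\beta^2-1)\,\omega(\bq',\dotq')$. The last factor depends on the curvature of the table,
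and the authors make it non-zero by appealing to the freedom to take a general table.

We start from the same two facts, that the line is Legendrian and that it is tangent to the
table, but use $Z,Z'$ as the basis in place of $q,q'$. Then there is only one thing to
expand, the tangency condition $\omega(\bq',\dotq)=0$, and it gives both halves of the
theorem. The velocity of $q'$ never appears. The error term involves only the velocity of
$Z$, which we can choose freely, so no argument about general tables is needed. In the
harmonic case our equation is a one-form version of the known fact that the graph of an
outer symplectic billiard is Lagrangian (see \cite{Tab}, \cite[\S4]{FT},
\cite[Proposition 2.2]{ACT}). We do not use that fact, or any result of \cite{CJ}.\\

Section~\ref{sec:defi} contains the definitions. Section~\ref{sec:example} illustrates the
theorem on a cylinder. The proof (Theorem~\ref{thm:main} and Corollary~\ref{corr:main}) is
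in Section~\ref{sec:main}, and does not depend on the example. We close with two questions
in Section~\ref{sec:questions}.

\section{Reflections over a table}\label{sec:defi}

Our notation is that of \cite{CJ}; for background on contact geometry see e.g.~\cite{AG}.\\

Let $(V,\omega)$ be a real symplectic vector space. Boldface letters denote non-zero lifts
to $V$ of points of $\PV$, and projective subspaces are identified with subspaces of $V$.
The {\em contact hyperplane} at $Z$ is $\xi_Z=\ker\omega(\bZ,\cdot)$. Thus a moving point
$Z$ has its velocity in the contact structure $\xi$ exactly when $\omega(\bZ,\dZ)=0$.

\begin{defi}
A {\em table} is a smooth hypersurface $\Sigma\subset\PV$. The {\em contact point} of
$q\in\Sigma$ is the point $q'$ with $T_q\Sigma=\xi_{q'}$. If $q'\neq q$, the line
$q\wedge q'$ is the {\em characteristic line} at $q$.
\end{defi}

Since $q\in T_q\Sigma$, we have $\omega(\bq',\bq)=0$. So characteristic lines are
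{\em Legendrian}: $\omega$ vanishes on the $2$-planes above them.

\begin{defi}\label{def:reflection}
A {\em reflection} over $\Sigma$ is a pair of smooth maps $Z\mapsto Z'\in\PV$ and
$Z\mapsto q\in\Sigma$, defined on an open set $U\subset\PV$, such that $Z,Z',q$ are distinct
points of the characteristic line at $q$.
\end{defi}

Any lift $\bZ$ decomposes uniquely along the lines $q$ and $Z'$. This determines lifts
$\bq,\bZ'$, depending smoothly on $\bZ$, with the first of the relations
\begin{equation}\label{eq:lifts}
    \bq=\bZ+\bZ',\qquad \bq'=a\bZ+b\bZ'.
\end{equation}
The second relation defines $(a,b)\neq(0,0)$, up to scale. The pairs $Z,Z'$ and $q,q'$ are
{\em harmonic} when $\bZ-\bZ'$ is a lift of $q'$, that is, when
\[ a+b=0. \]
Taking sums and differences, this is the same as having lifts with $\bZ=\bq+\bq'$ and
$\bZ'=\bq-\bq'$.

\begin{defi}[\cite{CJ}]
Distinct points $Z,Z'$ are in {\em outer contact billiard correspondence} over $\Sigma$ if
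they lie on the characteristic line at some $q\in\Sigma$, and the pairs $Z,Z'$ and $q,q'$
are harmonic. An {\em outer contact billiard map} is a reflection for which these pairs are
harmonic at every point of $U$.
\end{defi}

As in the proof in \cite{CJ}, the tangency point is taken to move smoothly with $Z$.
Remark~\ref{rmk:graph} shows that this costs no generality for the correspondence.

\section{An example}\label{sec:example}

Take $V=\R^4\oplus W\ni(x+iy,u,v,w)$, with $\omega=dx\wedge dy+du\wedge dv+\omega_W$. Let
$\Sigma$ be the cylinder $\{x^2+y^2=1\}$ in the chart $\{v=1\}$ (for $W=0$, see
\cite[\S3.4]{CJ}). The contact point of $\bq=(e^{i\theta},u,1,w)$ is
$\bq'=(ie^{i\theta},1,0,0)$. For $\bZ=\bq+t\bq'$, each of the ranges $t>0$ and $t<0$ gives
coordinates $(\theta,t,u,w)$ on the exterior of the cylinder, in which
\[ \omega(\bZ,d\bZ)=(1+t^2)\,d\theta-du+\omega_W(w,dw). \]
The kernel of this form determines $t^2$. So the only non-trivial way to move along
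characteristic lines while preserving $\xi$ is $t\mapsto-t$, as the theorem predicts.

\begin{rmk}
The symplectic group is transitive on pairs of independent, $\omega$-orthogonal vectors.
Hence every triple $q,q',Z$ of distinct points of a Legendrian line occurs over some image
of this cylinder, with $q$ a smooth function of $Z$. In particular, a reflection rule that
depends only on the triple is tested at every triple by Theorem~\ref{thm:main}.
\end{rmk}

\section{Contact reflections}\label{sec:main}

We now consider an arbitrary table, in any dimension.

\begin{thm}\label{thm:main}
The differential of a reflection at a point $Z$ takes $\xi_Z$ into $\xi_{Z'}$ if and only
if the pairs $Z,Z'$ and $q,q'$ are harmonic at that point.
\end{thm}

\begin{proof}
Move $\bZ$ with an arbitrary velocity $\dZ\in V$, keeping $\bq=\bZ+\bZ'$ as in
\eqref{eq:lifts}. The line $Z\wedge Z'$ stays Legendrian, so $\omega(\bZ,\bZ')\equiv0$, and
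therefore $\omega(\bZ,\dZ')=\omega(\bZ',\dZ)$. The point $q$ stays on the table, so
$\omega(\bq',\dotq)=0$. This reads
\begin{equation}\label{eq:main}
    0=\omega(a\bZ+b\bZ',\,\dZ+\dZ')
     =a\,\omega(\bZ,\dZ)+b\,\omega(\bZ',\dZ')+(a+b)\,\omega(\bZ',\dZ).
\end{equation}
If $a+b=0$, then $\omega(\bZ,\dZ)=\omega(\bZ',\dZ')$, so $\xi_Z$ is taken into $\xi_{Z'}$.

Conversely, suppose that $\xi_Z$ is taken into $\xi_{Z'}$. As $Z\neq Z'$ and $\omega$ is
non-degenerate, we can choose $\dZ$ with $\omega(\bZ,\dZ)=0$ and $\omega(\bZ',\dZ)=1$. Then
$\omega(\bZ',\dZ')=0$ too, and \eqref{eq:main} becomes $a+b=0$.
\end{proof}

This proves the theorem of the introduction. To recover the exact formulation of
\cite{CJ}, we also allow the image to be $Z$ or $q$.

\begin{corr}\label{corr:main}
Let $\Sigma$ be any table and $Z\mapsto Z'$ a local diffeomorphism on a connected open set
$U\subset\PV$. Suppose that, in suitable lifts, $\bZ=\bq+\bq'$ and $\bZ'=\bq+\beta\bq'$,
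where $q\in\Sigma$ depends smoothly on $Z$ and $q'\neq q$. Then the map is a local
contactomorphism if and only if it is the identity $(\beta\equiv1)$ or an outer contact
billiard map $(\beta\equiv-1)$.
\end{corr}

\begin{proof}
Theorem~\ref{thm:main} applies wherever $\beta\neq0,1$, and says that $\xi$ is preserved
there exactly when $\beta=-1$. This gives the ``if'' part. For a contact map, the continuous
function $\beta$ therefore has values in $\{0,1,-1\}$, and is constant. It is not $0$, since
a local diffeomorphism cannot send $U$ into $\Sigma$.
\end{proof}

The remarks below are complements to the proof.

\begin{rmk}
Outer contact billiard maps are automatically local diffeomorphisms. By \eqref{eq:main},
the map $\bZ\mapsto\bZ'$ preserves $\lambda=\omega(\bZ,d\bZ)$, hence also $d\lambda=2\omega$,
so its differential is invertible. It is homogeneous of degree one, so the same is true of
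its projectivization.
\end{rmk}

\begin{rmk}\label{rmk:graph}
Suppose only that the correspondence, within an open set $U\times U'$, is the graph of a
smooth map $F:U\to U'$. Then $F$ still preserves $\xi$. Indeed, the pairs $(q,Z)$ with
$q'\ne q$ and $Z\in q\wedge q'$ form a manifold of the same dimension as $\PV$. By Sard's
theorem, the regular values of $(q,Z)\mapsto Z$ are dense in $U$. At such a value $Z_0$, the
inverse function theorem extends a tangency point for the pair $Z_0,F(Z_0)$ to a smooth
function $q(Z)$. The resulting outer contact billiard map equals $F$ near $Z_0$. So
$dF(\xi)\subset\xi$ on a dense set, and by continuity on all of $U$.
\end{rmk}

\begin{rmk}
The characterizations of affine and Hopf tables in \cite[Theorems 5.2, 5.3]{CJ} call on
uniqueness over one given table, which need not be general. This is the form of uniqueness
that Theorem~\ref{thm:main} provides.
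\end{rmk}

\begin{rmk}
Since $q'$ is never differentiated, Theorem~\ref{thm:main} holds when the table and the two
maps of Definition~\ref{def:reflection} are only $C^1$. The proof is also unchanged for a
table of higher codimension (see \cite[\S6, Question 7]{CJ}), with $q'\neq q$ any point of
the line $Z\wedge Z'$ that is $\omega$-orthogonal to $T_q\Sigma$.
\end{rmk}

\section{Open questions}\label{sec:questions}

The argument suggests two further problems.

\begin{enumerate}
    \item \textbf{Rough tables.} Over a $C^1$ table, the tangency point may depend only
    continuously on $Z$. When the billiard map is a local homeomorphism, is it locally a
    uniform limit of contactomorphisms?

    \item \textbf{Inner billiards.} A reflection law for lines hitting a surface in
    $\mathbb{RP}^3$ is proposed in \cite[\S6, Question 2]{CJ}. Is there an analog of
    \eqref{eq:main} that characterizes it?
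\end{enumerate}

\end{document}
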